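# Mean convergence of spherical harmonic series for every $1<p<\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every sphere has an orthonormal basis of spherical harmonics for which a fixed subsequence of the partial sums converges to $f$, in $L^p$ and almost everywhere, for every $1<p<\infty$ and every $f\in L^p$. The usual partial sums converge in mean only for $p=2$. The same holds for the Dirichlet and Neumann Laplacians on a hemisphere. On $SO(3)$, the partial sums can be taken to be convolutions with idempotent trigonometric polynomials.

These results come from a general principle that builds $L^p$-bounded projections of finite rank out of a chain of neighbouring projections of infinite rank.

## 1. Introduction

By a theorem of M. Riesz [19], the Fourier series of $f\in L^p(\mathbb T)$ converges to $f$ in $L^p$ whenever $1<p<\infty$. On a torus of higher dimension, the answer depends on how the series is cut off. Sums over cubes converge for all these $p$, whereas sums ordered by eigenvalue converge only for $p=2$, by Fefferman's theorem [10]. We are concerned with finding a substitute for cubes on curved spaces.

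To state the problem, let $X$ be a compact Riemannian manifold, possibly with boundary, and let $\Delta\ge0$ be its Laplacian. Choose an orthonormal basis $(Y_n)$ of eigenfunctions and integers $N_i\nearrow\infty$, and put
$$\Pi_if=\sum_{n\le N_i}\langle f,Y_n\rangle Y_n,\qquad \Pi_0=0 .$$
We call $(\Pi_i)$ a *truncation*. Equivalently, the $\Pi_i$ are orthogonal projections of finite rank that commute with $\Delta$ and increase to the identity. The question is whether some truncation satisfies $\Pi_if\to f$ in $L^p$ for all $f\in L^p$.

On the sphere $S^d$, $d\ge2$, the classical answers are mostly negative. For zonal functions, truncation by degree converges exactly when $\frac{2d}{d+1}<p<\frac{2d}{d-1}$, by Pollard [18] and Newman and Rudin [17]. For general functions it fails for every $p\neq2$, by Bonami and Clerc [6]; see [15] for other manifolds. Meaney [16] showed that it can diverge almost everywhere when $p=\frac{2d}{d+1}$. On compact semisimple Lie groups, Stanton and Tomas [21] proved that polyhedral sums also fail for every $p\ne2$.

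Fefferman, Hajduk and Robinson [11] pointed out that no good selection of eigenfunctions is known on general bounded domains, and used weighted sums instead. Acosta Babb [1] found good truncations on three triangles, by reflection to a rectangle, and the general problem is restated in [2]. On the disc, Balodis and Córdoba [4] have a mixed-norm result for $4/3<p<4$. We know of no published truncation on $S^d$ that converges in $L^p$ for any $p\neq2$.

We use the freedom to choose a basis in each eigenspace, which has so far served to control the size of individual harmonics [12, 13]. A smooth cutoff in the degree is bounded on $L^p$ but is not a projection, and a sharp cutoff has the opposite defect. However, the degree of the harmonic $(x_1+ix_2)^l$ is its frequency under a circle of rotations, so on these harmonics a sharp cutoff is covered by Riesz's theorem. We therefore lower the rank one unit at a time. As the degree grows, we slowly deform one direction into a harmonic of this kind, and then discard it.

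The transfer of mean convergence between neighbouring orthonormal systems by Abel summation appears in [5, 7]; we use that device along a whole chain of projections. The rotations of projections inside matrix algebras are standard in operator K-theory. Our deformation consists of complexified zonal harmonics, which are familiar from the theory of Grauert tubes [8, 23]. Here we need estimates that are uniform in the radius of the tube.

Our main result is the following.

**Theorem.** *Let $d\ge2$, and let $X$ be one of the following:*

- *the sphere $S^d$;*
- *a hemisphere of $S^d$, with Dirichlet or Neumann boundary condition;*
- *the group $SO(3)$.*

*There is a truncation $(\Pi_i)$ on $X$ such that, for every $1<p<\infty$ and every $f\in L^p(X)$,*
$$\Pi_if\to f\quad\text{in }L^p(X)\text{ and almost everywhere.}$$
*Moreover, for every finitely supported sequence with $|a_i|\le1$,*
$$\Big\|\sup_i|\Pi_if|\Big\|_p+\Big\|\sum_i a_i(\Pi_i-\Pi_{i-1})f\Big\|_p\le C_p\|f\|_p. \tag{1.1}$$
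*On $SO(3)$, one can take $\Pi_if=k_i*f$, where $k_i=k_i*k_i$ is a trigonometric polynomial.*

Since $\Pi_i$ commutes with $\Delta$, the convergence also holds in the Sobolev spaces $(I+\Delta)^{-s/2}L^p$. The basis is complex valued and the $N_i$ grow very fast. We do not claim convergence of the full sequence of partial sums, and we do not treat Euclidean domains.

Section 2 contains the general principle, and Section 3 gathers the tools used to check its conditions. We apply it to spheres and to $SO(3)$ in Section 4, and to hemispheres in Section 5.

## 2. A general principle

### 2.1. The setting and the main result

Let $X$ be a probability space with $L^2(X)=\bigoplus_{l\ge0}H_l$. We assume that the $H_l$ are finite-dimensional spaces of bounded functions, whose span is dense in every $L^p$, $p<\infty$. We call $l$ the degree.

A *multiplier* is a sequence $T=(T(l))_{l\geq0}$ of operators on the $H_l$ with $\|T\|:=\sup_l\|T(l)\|<\infty$. It is *finite* if $T(l)=0$ for large $l$. Bounded functions of $l$ are multipliers. We also use matrices of multipliers, and $T^{[i]}$ denotes the matrix with $T$ in the $i$-th diagonal place and zeros elsewhere. All projections are orthogonal.

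A set $\mathcal T$ of such matrices is *admissible* if, for every $1<p<\infty$,
$$\Big\|\Big(\sum_j|T_jf_j|^2\Big)^{1/2}\Big\|_p\le C_p\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p$$
for all finite sequences $T_j\in\mathcal T$ and all $f_j$ with finitely many nonzero degrees.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$\chi_m(l)=\chi(2^{-m}l),\qquad\varphi_0=\chi_0,\qquad\varphi_m=\chi_m-\chi_{m-1}.$$

We are given a family of projections called *beams*, each a multiplier supported in a single degree. For $0<\varepsilon<1/10$, we use the following terms.

- An *$\varepsilon$-projection* is a self-adjoint $A$ with $\|A^2-A\|\le\varepsilon$.
- $A$ and $A'$ are *$\varepsilon$-linked* if $\|A-A'\|\le\varepsilon$, or if $A-A'=\pm B^{[i]}$ for a beam $B$.
- An *$\varepsilon$-chain* is a finite sequence of $\varepsilon$-projections in which consecutive terms are $\varepsilon$-linked.

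We are also given a multiplier $\Pi$ that is a projection bounded on every $L^p$, $1<p<\infty$; it is the identity except in Section 5. Finally, we are given an integer $N$ and a sequence $(Q_k)$ of $N\times N$ matrices of multipliers that are projections. We assume four conditions.

**(L)** For $1<p<\infty$, the sums $\sum a_m\varphi_m$ with $|a_m|\le1$ are uniformly bounded on $L^p$, and $f\mapsto\sup_m|\chi_mf|$ is bounded on $L^p$.

**(S)** There is an admissible family of projections $(\Theta^s)_{0\le s\le\infty}$ such that:

1. $s\mapsto\Theta^s$ is norm continuous on $(0,\infty]$;
2. for each $l$, $\Theta^s(l)\to\Theta^0(l)$ as $s\to0$;
3. each nonzero block of $\Theta^\infty$ is a beam, and $\{\mathbf 1_{l\le L}\Theta^\infty:L\ge0\}$ is admissible.

**(C)** There is an admissible set $\mathcal E$ with the following property. For all $n$ and $\varepsilon$, there are $k$ and $\varepsilon$-projections $E_0,\dots,E_M=0$ in $\mathcal E$, with $E_j=Q_kE_jQ_k$, such that:

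1. $E_0=A^{[1]}$, where $A=\Pi A\Pi$ and $A(l)=\Pi(l)$ for $l\le n$;
2. for each $j<M$, either $E_j$ and $E_{j+1}$ are $\varepsilon$-linked, or $E_j=E_{j+1}+(\Theta^0)^{[N]}$ and the last row and column of $E_{j+1}$ vanish.

**(O)** There is a row of multipliers $R=(R_1,\dots,R_N)$, bounded on $L^p$ for $1<p<\infty$, with $R_1=\Pi$ and $\Pi R=R$, such that for each $k$
$$\lim_{l\to\infty}\ \sup_{U,U'}\big\|\big(U(R^*R-I)U'\big)(l)\big\|=0 .$$
Here $U$ and $U'$ range over $Q_k$ and the matrices $(\Theta^s)^{[N]}$, $0\le s\le\infty$.

**Theorem 2.1.** *Assume (L), (S), (C) and (O).*

*(i) There is an admissible set $\mathcal T$ with the following property. For all $n$ and $\varepsilon$, there is a finite $\varepsilon$-projection $D=\Pi D\Pi$ with $D(l)=\Pi(l)$ for $l\le n$, and an $\varepsilon$-chain from $D^{[1]}$ to $0$ made of finite $(N+1)\times(N+1)$ matrices in $\mathcal T$.*

*(ii) There are finite projections $\Pi_1\le\Pi_2\le\dots\le\Pi$ that satisfy (1.1), and such that $\Pi_if\to\Pi f$ in $L^p$ and almost everywhere for all $f\in L^p$, $1<p<\infty$.*

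Only $D$ is needed for (ii). The chain in (i) will give condition (C) on the sphere of the next dimension.

### 2.2. Step 1: A gluing lemma

Admissibility is $R$-boundedness on every $L^p$, and we use its standard properties [14, Ch. 8]. It is preserved by finite unions, sums, products, adjoints and the formation of matrices of fixed size. It is also preserved by averages against measures of bounded total variation, and by limits taken degree by degree. A single multiplier bounded on $L^p$ for all $1<p<\infty$ is admissible.

**Lemma 2.2.** *If $\mathcal U$ is admissible, so is the set of all sums $\sum_m\varphi_mU_m$ with $U_m\in\mathcal U$.*

*Proof.* By (L) and Khintchine's inequality, $f\mapsto(\varphi_mf)_m$ is bounded from $L^p$ to $L^p(\ell^2)$. By the Marcinkiewicz–Zygmund theorem, this remains true for $\ell^2$-valued $f$. The same applies to $\tilde\varphi_m=\varphi_{m-1}+\varphi_m+\varphi_{m+1}$, where $\varphi_{-1}=0$.

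Now $\varphi_mU=\tilde\varphi_mU\varphi_m$ for every multiplier $U$. The dual of the estimate for $(\tilde\varphi_m)$ gives
$$\Big\|\Big(\sum_j\Big|\sum_m\varphi_mU_{j,m}f_j\Big|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_{j,m}|U_{j,m}\varphi_mf_j|^2\Big)^{1/2}\Big\|_p .$$
We remove the $U_{j,m}$ by admissibility, and then apply the estimate for $(\varphi_m)$. ∎

### 2.3. Step 2: Construction of $D$

It suffices to prove (i) with $O(\varepsilon)$ in place of $\varepsilon$, where the constant is independent of $n$ and $\varepsilon$. Take $k$ and $(E_j)$ from (C). Choose $m_0\ge1$ so that $2^{m_0}$ exceeds $n$ and the degrees of the beams in the links of $(E_j)$, and so that the supremum in (O) is at most $\varepsilon$ for $l>2^{m_0}$.

*Refining the sequence.* We go through $(E_j)$ in order and build a longer sequence $G_0=E_0,G_1,\dots,G_{M'}=0$. The step from $G_r$ to $G_{r+1}$ receives a cutoff $c_r$, equal to $\chi_{m_0+r}$ unless stated otherwise. Linked steps are copied unchanged.

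Suppose we reach $G_r=E_j=E_{j+1}+(\Theta^0)^{[N]}$. By (S), we can choose $0<s_0<\dots<s_q=\infty$ with
$$\|\chi_{m_0+r}(\Theta^0-\Theta^{s_0})\|\le\varepsilon,\qquad\|\Theta^{s_i}-\Theta^{s_{i+1}}\|\le\varepsilon .$$
We insert the $\varepsilon$-projections $E_{j+1}+(\Theta^{s_i})^{[N]}$, $0\le i\le q$, before $E_{j+1}$. The step that removes $\Theta^\infty$, say with index $r'$, receives the sharp cutoff $c_{r'}=\mathbf 1_{l\le2^{m_0+r'}}$.

Now put
$$T_r=c_r(G_r-G_{r+1}),\qquad F_i=\sum_{r\ge i}T_r\qquad(0\le i\le M').$$
Each $T_r$ has norm at most $\varepsilon$, or equals $\pm B^{[i]}$ for a beam $B$, or equals $(\mathbf 1_{l\le L}\Theta^\infty)^{[N]}$ for some $L$. The $F_i$ are finite, and $F_{M'}=0$.

*The $F_i$ are $O(\varepsilon)$-projections.* If $c_r(l)\ne0$, then $c_{r'}(l)=1$ for all $r'>r$. Fix $l$, and let $r$ be the first index $\ge i$ with $c_r(l)\neq0$. If there is none, $F_i(l)=0$. Otherwise
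$$F_i(l)=T_r(l)+G_{r+1}(l)=c_r(l)G_r(l)+(1-c_r(l))G_{r+1}(l). \tag{2.1}$$
If $\|T_r\|\le\varepsilon$, this is within $\varepsilon$ of $G_{r+1}(l)$. In the other two cases it equals $G_r(l)$.

*The $F_i$ lie in a fixed admissible set.* Abel summation gives
$$\sum_{r\ge i}\chi_{m_0+r}(G_r-G_{r+1})=\sum_{m\le m_0+i}\varphi_mG_i+\sum_{r>i}\varphi_{m_0+r}G_r .$$
Since $\mathbf 1_{l\le2^m}-\chi_m=-\varphi_m\mathbf 1_{l>2^m}$, a sharp cutoff only adds the term $-\varphi_m(\mathbf 1_{l>2^m}\Theta^\infty)^{[N]}$, with $m=m_0+r$. Thus $F_i=\sum\varphi_mU_m$, where the $U_m$ lie in an admissible set independent of $n$ and $\varepsilon$. Lemma 2.2 applies.

*A chain from $F_0$ to $0$.* The terms $F_r$ and $F_{r+1}$ are linked unless $T_r=(\mathbf 1_{l\le L}\Theta^\infty)^{[N]}$. In that case we insert $F_{r+1}+(\mathbf 1_{l\le L'}\Theta^\infty)^{[N]}$ for $L'=L-1,\dots,0$, removing one beam at a time. In each degree these matrices agree with $F_r$ or $F_{r+1}$. They lie in a fixed admissible set by (S).

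*Returning to a single multiplier.* Write $F=F_0$. We claim that
$$\|F(R^*R-I)F\|=O(\varepsilon). \tag{2.2}$$
For $l\le2^{m_0}$ we have $F(l)=A^{[1]}(l)$, so the block vanishes. For larger $l$, use (2.1). Every $G_r$ is of the form $Q_kE_jQ_k$ or $Q_kE_jQ_k+(\Theta^s)^{[N]}$, with $\|E_j\|\le2$, so (2.2) follows from the choice of $m_0$.

Put $D=RFR^*$. Then $D=\Pi D\Pi$ and $D(l)=\Pi(l)$ for $l\le n$. Consider the $(N+1)\times N$ matrices
$$R_\theta=\begin{pmatrix}\cos\theta\,R\\ \sin\theta\,I_N\end{pmatrix},\qquad R_\theta^*R_\theta-I=\cos^2\theta\,(R^*R-I).$$
By (2.2), $R_\theta FR_\theta^*$ for $0\le\theta\le\pi/2$ is a norm continuous path of finite $O(\varepsilon)$-projections from $D^{[1]}$ to $0\oplus F$. It stays in a fixed admissible set. We subdivide it and continue with the chain from $F$ to $0$. This proves (i).

### 2.4. Step 3: From almost projections to projections

Using (i), choose recursively integers $m_1<m_2<\cdots$ and $8^{-i-1}$-projections $D_i=\Pi D_i\Pi$, in a fixed admissible set, with
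$$D_i(l)=\Pi(l)\ \text{ for }l\le2^{m_i+1},\qquad D_i(l)=0\ \text{ for }l>2^{m_{i+1}}.$$
Let $\Pi_i$ be the spectral projection of $D_i$ for $(1/2,\infty)$. It has the same two properties, so $\Pi_i\le\Pi_{i+1}\le\Pi$. With $W_i=D_i^2-D_i$, we have
$$\Pi_i-D_i=(D_i-\tfrac12)\big((I+4W_i)^{-1/2}-I\big).$$

The $W_i$ are uniformly bounded on each $L^q$, $1<q<\infty$, and $\|W_i\|\le8^{-i-1}$. By interpolation, $\|W_i\|_{p\to p}$ decays geometrically for each $1<p<\infty$. The binomial series then gives geometric decay of $\|\Pi_i-D_i\|_{p\to p}$ for large $i$. The remaining terms are finite multipliers, hence bounded on $L^p$. Therefore
$$\sum_i\|\Pi_i-D_i\|_{p\to p}<\infty .$$

Next,
$$D_i-\chi_{m_i}\Pi=(\chi_{m_{i+1}}-\chi_{m_i})D_i=\sum_{m_i<m\le m_{i+1}}\varphi_mD_i .$$
By Lemma 2.2, the sums $\sum a_i(\Pi_i-\chi_{m_i}\Pi)$ with $|a_i|\le1$ are thus uniformly bounded on $L^p$. By (L), so are the sums $\sum a_i(\chi_{m_i}-\chi_{m_{i-1}})\Pi$. Together these bound the second term of (1.1).

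For the first term, write
$$\sup_i|\Pi_if|\le\sup_m|\chi_m\Pi f|+\Big(\sum_i|(\Pi_i-\chi_{m_i}\Pi)f|^2\Big)^{1/2}$$
and use (L) and Khintchine's inequality. Finally, $\Pi_if=\Pi f$ for large $i$ when $f$ has finitely many nonzero degrees. Both convergence statements follow by density. ∎

## 3. Preliminaries and technical lemmas

From now on $d\ge2$, $\rho=(d-1)/2$ and $G=SO(d+1)$. Let $e_1,\dots,e_{d+1}$ be the standard basis, let $o=e_{d+1}$, and let $K$ be the stabilizer of $o$. For $a\le d$, let $r_a(\theta)$ be the rotation in the plane of $o$ and $e_a$ with $r_a(\theta)o=\cos\theta\,o+\sin\theta\,e_a$. We put $\pi(g)f(x)=f(g^{-1}x)$.

On $X=S^d$, the space $H_l$ consists of the spherical harmonics of degree $l$. Its dimension is $d_l\approx(1+l)^{d-1}$, and $\Delta=l(l+d-1)$ on it.

When $d=2$ we also allow $X=SO(3)$. Then $L^2(X)=\bigoplus H_l\otimes\mathbb C^{2l+1}$, and we identify a multiplier $T$ of $S^2$ with $T\otimes I$. Norms and algebraic relations are the same on the two spaces. Only admissibility has to be checked on both, and the proofs below cover both.

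### 3.1. Condition (L)

We use two classical results.

- If $|\lambda^jF^{(j)}(\lambda)|\le1$ for $j\le\dim X+1$, then $\|F(\sqrt\Delta)\|_{p\to p}\le C_p$ for $1<p<\infty$ [20].
- The maximal operator of a symmetric Markov semigroup is bounded on $L^p$ for $p>1$ [22].

Since $l=(\Delta+\rho^2)^{1/2}-\rho$, the first result applies to $\sum a_m\varphi_m$ and to $\sum\pm(\chi_m-e^{-4^{-m}\Delta})$. By Khintchine's inequality, the square function of the differences $\chi_m-e^{-4^{-m}\Delta}$ is bounded on $L^p$. Together with the second result, this gives (L).

### 3.2. A criterion for admissibility

**Lemma 3.1.** *Let $T_\alpha$ be self-adjoint multipliers with $|T_\alpha f|\le A_\alpha|f|$, where the $A_\alpha$ are self-adjoint and preserve positivity. If $\mathcal Mf=\sup_\alpha A_\alpha|f|$ is bounded on $L^q$ for $1<q\le\infty$, then $\{T_\alpha\}$ is admissible.*

*Proof.* By Cauchy–Schwarz, $|T_\alpha f|^2\lesssim A_\alpha|f|^2$. Hence, for $h\ge0$,
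$$\int h\sum_j|T_{\alpha_j}f_j|^2\lesssim\int\mathcal Mh\sum_j|f_j|^2.$$
Taking $h\in L^{(p/2)'}$ settles the case $p\ge2$. Duality gives $p<2$. ∎

We also use that the spectral projections of the generator of a circle of rotations onto intervals form an admissible set. This is the $\ell^2$-valued form of Riesz's theorem [24, Ch. XV], applied on each orbit.

### 3.3. A maximal function on the rotation group

For $g\in G$, write $x=go$ and $y=ge_1$. For $0\le\tau\le1$ and $\delta>0$, put
$$q_\tau(g)=|x-o|^2+\tau^2|y-e_1|^2+\tau|x_1-y_{d+1}|,\qquad\Omega_{\tau,\delta}=\{g:q_\tau(g)\le\delta^2+\tau\delta\}.$$

**Lemma 3.2.** *The operator $f\mapsto\sup_{\tau,\delta}\delta^{-d}\int_{\Omega_{\tau,\delta}}\pi(g)|f|\,dg$ is bounded on $L^q(X)$ for $1<q\le\infty$.*

*Proof.* Let $c>0$ be a small constant. The range $\delta\ge c$ is controlled by the average over $G$, so let $\delta<c$ and $g\in\Omega_{\tau,\delta}$. Then $x$ is close to $o$, and we can write
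$$g=r_d(t_d)\cdots r_1(t_1)k,\qquad k\in K,\quad|t|\lesssim|x-o|,\quad|t_1|\lesssim|x_1| .$$
In these coordinates $dg\approx dt\,dk$.

If $\delta\ge c\tau$, then $|t|\lesssim\delta$. So $t$ lies in a centred box of volume $\lesssim\delta^d$.

If $\delta<c\tau$, then
$$|x-o|^2\le2\tau\delta,\qquad|y-e_1|^2\le2\delta/\tau,\qquad|x_1-y_{d+1}|\le2\delta .$$
Since $x\cdot y=0$, we have $|x_1y_1+x_{d+1}y_{d+1}|\le|x-o||y-e_1|\le2\delta$. As $y_1$ and $x_{d+1}$ are close to $1$, it follows that $|x_1|\lesssim\delta$. Hence
$$|t_1|\lesssim\delta,\qquad|t|\lesssim\sqrt{\tau\delta},\qquad|ke_1-e_1|\lesssim\sqrt{\delta/\tau}.$$
We factor $k$ in the same way, as a product of $d-1$ rotations in the planes $(e_1,e_a)$, $2\le a\le d$, and an element fixing $o$ and $e_1$. The angles of these rotations are $\lesssim\sqrt{\delta/\tau}$. All $2d-1$ angles then lie in a centred box of volume
$$\lesssim\delta\,(\tau\delta)^{(d-1)/2}(\delta/\tau)^{(d-1)/2}=\delta^d.$$

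In both cases, the normalized integral is dominated by a fixed composition of Hardy–Littlewood maximal operators along circle orbits and an average over a compact subgroup. Each factor is bounded on $L^q$. ∎

### 3.4. Rotating projections

Let $V$ be a multiplier such that $P=V^*V$ and $P'=VV^*$ are projections. For $0\le\theta\le\pi/2$, the matrices
$$\begin{pmatrix}\cos^2\theta\,P&\cos\theta\sin\theta\,V^*\\ \cos\theta\sin\theta\,V&\sin^2\theta\,P'\end{pmatrix} \tag{3.1}$$
form a norm continuous path of projections from $P^{[1]}$ to $P'^{[2]}$, all lying below $P^{[1]}+P'^{[2]}$. They form an admissible set when $V$ ranges over one. The same path can be used in any two diagonal places of a larger matrix.

We also note that, for a projection $P$,
$$A\text{ and }A+P\text{ are }\varepsilon\text{-projections}\ \Longrightarrow\ \|AP\|\le3\varepsilon. \tag{3.2}$$
Indeed, $\|AP+PA\|\le2\varepsilon$, which gives $\|PAP\|\le\varepsilon$ and $\|(I-P)AP\|\le2\varepsilon$.

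## 4. Application to spheres and to the rotation group

### 4.1. Beams and lifts

On a sphere of any dimension, including the circle, the *beams* are the rank-one projections onto the harmonics $(x_a+ix_b)^k$, with $a\ne b$ and $k\ge0$.

Let $P_l$ be the Gegenbauer polynomial of index $\rho$ with $P_l(1)=1$. The facts on $P_l$ and $H_l$ quoted below can be found in [9]. Writing $x=(x',x_{d+1})$, we have
$$H_l=\bigoplus_{k\le l}H_{l,k},\qquad H_{l,k}=\{Y(x')P_l^{(k)}(x_{d+1})\},$$
where $Y$ runs over the homogeneous harmonic polynomials of degree $k$ on $\mathbb R^d$.

A multiplier $T$ of $S^{d-1}$ has a *lift* $\tilde T$, which applies $T$ on each parallel $\{x_{d+1}=t\}$. The lift acts as $T(k)$ on $H_{l,k}$, so it is a multiplier of $S^d$. Lifting preserves products, adjoints and norms. It preserves admissibility by Fubini's theorem. For $X=SO(3)$ we lift only Fourier multipliers of the circle, and these act along the orbits of $K$.

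Let $q_k$ be the lift of $\mathbf 1_{[0,k]}$, that is, the projection onto $\bigoplus_{l}\bigoplus_{j\le k}H_{l,j}$. In this section $\Pi=I$ and $Q_k=\operatorname{diag}(q_k,\dots,q_k)$.

### 4.2. Some facts about Gegenbauer polynomials

Let $\nu$ be the probability measure on $(0,1)$ with density proportional to $(t(1-t))^{\rho-1}$. Laplace's formula reads
$$P_l(\cosh u)=\int_0^1\big((1-t)e^u+te^{-u}\big)^l\,d\nu(t),\qquad u\in\mathbb C. \tag{4.1}$$
It gives $|P_l(\cosh u)|\le P_l(\cosh s)$ when $|\operatorname{Re}u|\le s$. Differentiating it at $u=i\theta$ and using dominated convergence, we obtain
$$l^{-j}P_l^{(j)}(t)\to0\quad\text{as }l\to\infty,\qquad-1<t<1,\ j\ge0. \tag{4.2}$$
It also gives $P_l(\cosh2s)=e^{2sl}w(l,\kappa_s)$, where
$$\kappa_s=1-e^{-4s},\qquad w(y,\kappa)=\int_0^1(1-\kappa t)^y\,d\nu(t).$$

**Lemma 4.1.** *Uniformly for $0\le\kappa\le1$, real $y>0$ and integers $l\ge0$,*
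$$w(y,\kappa)\approx(1+\kappa y)^{-\rho},\qquad|\partial_y^jw|\lesssim_jy^{-j}w,\qquad0\le-\kappa\,\partial_\kappa w(l,\kappa)\lesssim w(l,\kappa).$$

*Proof.* The upper bound in the first estimate follows from $(1-\kappa t)^y\le e^{-\kappa yt}$. For the lower bound, integrate over $t\le(2+2\kappa y)^{-1}$, where the integrand is at least $e^{-1}$. The other two estimates follow from
$$|\log v|^jv^y\lesssim_jy^{-j}v^{y/2}\quad(0<v\le1),\qquad l\kappa t(1-\kappa t)^{l-1}\lesssim e^{-l\kappa t/2}.\qquad∎$$

The next lemma is the main kernel estimate. It rests on the three-term recurrence.

**Lemma 4.2.** *Let $s\ge0$, $z_0=\cosh2s$, $\gamma=\tanh2s$ and $L=2^m$. If $z\in\mathbb C$ satisfies $|P_l(z)|\le P_l(z_0)$ for all $l$, then*
$$\Big|\sum_l\varphi_m(l)d_l\frac{P_l(z)}{P_l(z_0)}\Big|\lesssim L^d\Big(1+\frac{|1-z/z_0|}{L^{-2}+\gamma L^{-1}}\Big)^{-d-1},$$
*with a constant depending only on $d$.*

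*Proof.* The case $l=1$ of the hypothesis gives $|z|\le z_0$. So the claim is trivial for $L<4(d+1)$, and we assume $L\ge4(d+1)$.

Call a smooth function $b$ a *bump of size* $\beta$ if it is supported in $[L/4,4L]$ and $|b^{(j)}|\lesssim_j\beta L^{-j}$ for all $j$. Put
$$\Sigma(b)=\sum_lb(l)e^{-2sl}d_lP_l(z).$$
We must estimate $\Sigma(b_0)$, where $b_0=\varphi_m/w(\cdot,\kappa_s)$. By Lemma 4.1, $b_0$ is a bump of size $(1+\kappa_sL)^\rho$. By the same lemma, every bump $b$ of size $\beta$ satisfies
$$|\Sigma(b)|\lesssim\beta L^d(1+\kappa_sL)^{-\rho}. \tag{4.3}$$

With $\lambda(l)=\rho/(2l+2\rho)$, the recurrence is
$$zP_l=(\tfrac12+\lambda(l))P_{l+1}+(\tfrac12-\lambda(l))P_{l-1},$$
and $d_l(\frac12+\lambda(l))=d_{l+1}(\frac12-\lambda(l+1))$. Since $e^{\pm2s}/z_0=1\pm\gamma$, we get $(1-z/z_0)\Sigma(b)=\Sigma(\mathcal Db)$. Here, with $b_\pm(y)=b(y\pm1)$,
$$\begin{aligned}\mathcal Db&=b-(\tfrac12+\lambda)(1-\gamma)b_+-(\tfrac12-\lambda)(1+\gamma)b_-\\&=-\tfrac12(b_+-2b+b_-)+(\tfrac\gamma2-\lambda)(b_+-b_-)+\lambda\gamma(b_++b_-).\end{aligned}$$
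Thus $\mathcal D$ multiplies the size of a bump by $L^{-2}+\gamma L^{-1}$, and moves the ends of its support by at most $1$. It remains to apply (4.3) to $b_0$ and to $\mathcal D^{d+1}b_0$. ∎

### 4.3. Condition (S)

For $0\le s<\infty$, put
$$\zeta_s=r_1(is)o=\cosh s\,o+i\sinh s\,e_1,\qquad v_l^s(x)=\frac{\sqrt{d_l}\,P_l(x\cdot\zeta_s)}{\sqrt{P_l(\cosh2s)}},$$
where the dot product is bilinear. The addition formula, continued analytically in the angles of rotation, shows that $v_l^s\in H_l$ and
$$\langle\pi(g)v_l^s,v_l^{s'}\rangle=\frac{P_l(g\zeta_s\cdot\bar\zeta_{s'})}{\sqrt{P_l(\cosh2s)P_l(\cosh2s')}},\qquad g\in O(d+1). \tag{4.4}$$
In particular, $v_l^s$ is a unit vector. Write $\pi(r_1(\theta))=e^{-i\theta J}$. Then $\|J(l)\|\le l$, and
$$v_l^s=P_l(\cosh2s)^{-1/2}e^{sJ}v_l^0. \tag{4.5}$$

As $s\to\infty$, $v_l^s$ tends to a unit multiple $v_l^\infty$ of the normalized harmonic $(x_{d+1}+ix_1)^l$, and $Jv_l^\infty=lv_l^\infty$. Let $\Theta^s(l)$ be the projection onto $v_l^s$. Thus $\Theta^0=q_0$ projects onto the zonal functions, and each block of $\Theta^\infty$ is a beam.

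**Proposition 4.3.** *The family $(\Theta^s)$ satisfies (S).*

*Proof.* Continuity in each fixed degree is clear. For $0<s\le s'<\infty$, (4.4) and Lemma 4.1 give
$$\langle v_l^s,v_l^{s'}\rangle=\frac{w(l,\kappa_{(s+s')/2})}{\sqrt{w(l,\kappa_s)w(l,\kappa_{s'})}}\ge\Big(\frac{w(l,\kappa_{s'})}{w(l,\kappa_s)}\Big)^{1/2}\ge\Big(\frac{\kappa_s}{\kappa_{s'}}\Big)^C,$$
with $C$ independent of $l$. This extends to $s'=\infty$ and proves norm continuity on $(0,\infty]$.

Let $s<\infty$ and $L=2^m$. By Schur orthogonality, $\varphi_m\Theta^s=\int_G\mathcal K(g)\pi(g)\,dg$, where
$$\mathcal K(g)=\sum_l\varphi_m(l)d_l\frac{P_l(z)}{P_l(z_0)},\qquad z=\zeta_s\cdot g\bar\zeta_s,\quad z_0=\cosh2s .$$
By (4.4), $|P_l(z)|\le P_l(z_0)$. With $x=go$ and $y=ge_1$,
$$z_0-z=\tfrac12\cosh^2s\,|x-o|^2+\tfrac12\sinh^2s\,|y-e_1|^2-i\cosh s\sinh s\,(x_1-y_{d+1}).$$
Hence $|1-z/z_0|\approx q_\tau(g)$, where $\tau=\tanh s\approx\tanh2s$. Lemma 4.2 now gives
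$$|\mathcal K|\lesssim\sum_{j\ge0}2^{-j}(2^j/L)^{-d}\,\mathbf 1_{\Omega_{\tau,2^j/L}}.$$

Since $|\mathcal K(g^{-1})|=|\mathcal K(g)|$, Lemmas 3.1 and 3.2 show that $\{\varphi_m\Theta^s\}_{m,s}$ is admissible. As $\Theta^s=\sum_m\varphi_m(\tilde\varphi_m\Theta^s)$, Lemma 2.2 shows that $\{\Theta^s\}$ is admissible. The value $s=\infty$ is included by passing to the limit.

Finally, $\mathbf 1_{l\le L}\Theta^\infty=\mathbf 1_{[0,L]}(J)\Theta^\infty$, and these form an admissible set by Riesz's theorem. ∎

By rotating the coordinates, we see that the sums of beams of consecutive degrees, with $a$ and $b$ fixed, form an admissible set. On the circle this is Riesz's theorem itself.

### 4.4. A ladder between the lifted beams

Put
$$Z_a=x_{d+1}\partial_a-x_a\partial_{d+1},\qquad W=Z_1+iZ_2,\qquad\mathcal L=-\sum_{a\le d}Z_a^2.$$
On $H_{l,k}$, the sub-Laplacian $\mathcal L$ equals $l(l+d-1)-k(k+d-2)$.

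Let $u_{l,k}=(x_1+ix_2)^kP_l^{(k)}(x_{d+1})$, so that $Wu_{l,k-1}=-u_{l,k}$. For $1\le k\le l$, we have
$$\|u_{l,k}\|_2^2=b_k\,(l-k+1)(l+k+d-2)\,\|u_{l,k-1}\|_2^2,\qquad b_k=\frac{2k}{2k+d-2}. \tag{4.6}$$
Here $b_k$ is the ratio of consecutive moments of $x_1^2+x_2^2$ on $S^{d-1}$. The other factor comes from integration by parts in the Gegenbauer equation for $P_l^{(k-1)}$.

Let $B_k$ be the beam of $S^d$ associated with $(x_1+ix_2)^k$. Let $S_k$ be the lift of the corresponding beam of $S^{d-1}$. Thus $S_k$ projects onto the span of the $u_{l,k}$, $l\ge k$, and $S_0=\Theta^0$.

**Lemma 4.4.** *There is an admissible family $(V_k)_{k\ge1}$ with $V_k^*V_k=S_{k-1}-B_{k-1}$ and $V_kV_k^*=S_k$.*

*Proof.* Put $a=k+d-2\ge1$ and
$$V_k=b_k^{-1/2}(\mathcal L+a)^{-1/2}WS_{k-1}.$$
On $H_{l,k}$ we have $\mathcal L+a=(l-k+1)(l+k+d-2)$. So the two identities follow from (4.6) and from $Wu_{k-1,k-1}=0$.

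Alexopoulos [3] proved that the first-order Riesz transforms of a sub-Laplacian on a connected Lie group of polynomial growth are bounded on $L^p$, $1<p<\infty$. Applied to $G$, this gives $\|Z_jf\|_p\lesssim\|(I+\mathcal L)^{1/2}f\|_p$ on $G$, and hence on $X$. By duality, the fixed operator $(I+\mathcal L)^{-1/2}W$ is bounded on these spaces.

Next, the binomial series gives
$$(I+\mathcal L)^{1/2}(a+\mathcal L)^{-1/2}=I-\sum_{j\ge1}\gamma_j\big((a-1)(a+\mathcal L)^{-1}\big)^j,\qquad\gamma_j\ge0,\quad\sum_j\gamma_j=1 .$$
The series is an average of the operators $e^{-t\mathcal L}$ against a measure of mass at most $1$. These operators form an admissible set, by Lemma 3.1 and [22]. Since $\{S_k\}$ is admissible and $b_k\ge2/d$, the lemma follows. ∎

The same holds for any other ordered pair of coordinates among $x_1,\dots,x_d$.

### 4.5. Condition (O)

**Lemma 4.5.** *Let $g\in O(d+1)$ with $go\ne\pm o$. For each $k$, as $l\to\infty$,*
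$$\|(q_k\pi(g)q_k)(l)\|\to0,\qquad\sup_{0\le s\le\infty}\|q_k\pi(g)v_l^s\|_2\to0 .$$

*Proof.* By (4.6), $\|W^jv_l^0\|_2\approx l^j$ for fixed $j$ and large $l$. The translates of $(x_1+ix_2)^j$ under $O(d)$ span the harmonics of degree $j$ on $\mathbb R^d$. Hence, for large $l$, every unit vector of $q_kH_l$ is a linear combination, with coefficients $O_k(1)$, of the vectors
$$l^{-j}Z_{a_1}\cdots Z_{a_j}v_l^0,\qquad j\le k. \tag{4.7}$$
The matrix coefficient of $\pi(g)$ between two such vectors, of orders $j$ and $j'$, is $l^{-j-j'}$ times a derivative of order $j+j'$ of the function $g\mapsto P_l(go\cdot o)$. It tends to $0$ by (4.2). This proves the first assertion.

For the second, it suffices to consider $s<\infty$. Fix a large $A$ and let $l\ge A$.

Suppose that $ls\le A$. Expand the exponential in (4.5). We have $\|sJ(l)\|\le A$, $P_l(\cosh2s)\ge1$ and $J^jv_l^0\in q_jH_l$. So, for any $\delta>0$, the vector $v_l^s$ is within $\delta$ of $q_{k'}H_l$, where $k'$ depends only on $A$ and $\delta$. By the first assertion, the supremum over these $s$ tends to $0$.

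Suppose that $ls\ge A$. For every $h\in O(d+1)$,
$$h\zeta_s\cdot o=\alpha\cosh s+i\beta\sinh s,\qquad\alpha,\beta\in\mathbb R,\quad\alpha^2+\beta^2\le1 .$$
This number equals $\cosh u$ for some $u$ with $|\operatorname{Re}u|\le s$. By (4.1), (4.4) and Lemma 4.1,
$$|\langle\pi(h)v_l^s,v_l^0\rangle|\le\frac{P_l(\cosh s)}{\sqrt{P_l(\cosh2s)}}\lesssim(1+l\min(s,1))^{-\rho/2}\le A^{-\rho/2}.$$
Along the rotations $r_a$, matrix coefficients of $H_l$ are trigonometric polynomials of degree at most $l$. By Bernstein's inequality, the same bound therefore holds with $v_l^0$ replaced by any vector in (4.7). So $\|q_k\pi(g)v_l^s\|_2\lesssim_kA^{-\rho/2}$. Letting $A\to\infty$ completes the proof. ∎

For any $N$, choose $0=\theta_1<\dots<\theta_N\le\pi/4$ and put
$$g_j=r_1(\theta_j),\qquad R=(\pi(g_1),\dots,\pi(g_N)).$$
The diagonal of $R^*R-I$ vanishes. Its other entries are the $\pi(g_i^{-1}g_j)$, to which Lemma 4.5 applies. This proves (O).

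### 4.6. Condition (C)

**Proposition 4.6.** *If conclusion (i) of Theorem 2.1 holds on $S^{d-1}$ with $\Pi=I$ and matrices of size $N'$, then (C) holds on $X$ with $N=N'+2$.*

*Proof.* Given $n$ and $\varepsilon$, let $A_0=D^{[1]},\dots,A_M=0$ be the chain on $S^{d-1}$. Again it suffices to obtain (C) with $O(\varepsilon)$.

Condition (C) allows us to remove $\Theta^0$ but not to add it. We therefore first pair each addition of a beam with a removal. Let $c_j$ be the number of links $(A_i,A_{i+1})$, $i\ge j$, that add a beam. Choose $L\ge n$ beyond which all the $A_j$ vanish. Let $\Gamma_c$ be the sum of the beams of $S^{d-1}$ associated with $(x_1+ix_2)^k$ for $k=L+2,L+4,\dots,L+2c$.

The $\Gamma_c$ form an admissible set, since the projections onto even and odd degrees are bounded on $L^p$. Put $A_j'=A_j+\Gamma_{c_j}^{[1]}$. These are $\varepsilon$-projections, and $A_M'=0$. Each pair $(A_j',A_{j+1}')$ is either at distance at most $\varepsilon$, or of one of the forms
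$$(C+B^{[i]},\ C)\qquad\text{or}\qquad(C+B^{[i]},\ C+B'^{[i']}). \tag{4.8}$$
Here $B$ and $B'$ are beams, and $C$ is an $\varepsilon$-projection in a fixed admissible set.

Lift the $A_j'$ and add two zero rows and columns. The first term becomes $(\tilde D+\tilde\Gamma_{c_0})^{[1]}$. Its entry is the identity in degrees $l\le n$, since $H_l$ only contains the $H_{l,k}$ with $k\le l$. It remains to fill in the steps (4.8).

Let $B$ have degree $k$. After permuting the coordinates, we may assume that $\tilde B=S_k$. We join $S_k^{[i]}$ to $(\Theta^0)^{[N]}$ as follows. First rotate $S_k^{[i]}$ to $S_k^{[N]}$ by (3.1). Then, for $j=k,k-1,\dots,1$, make the three moves
$$S_j^{[N]}\ \longrightarrow\ (S_{j-1}-B_{j-1})^{[N-1]}\ \longrightarrow\ S_{j-1}^{[N-1]}\ \longrightarrow\ S_{j-1}^{[N]}.$$
The first is the path (3.1) with $V=V_j^*$. The second adds a beam. The third is the path (3.1) with $V=S_{j-1}$.

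After subdivision, this is an $\varepsilon$-chain of projections. By Lemma 4.4, it lies in an admissible set independent of $B$ and $\varepsilon$. All its terms lie below
$$\tilde B^{[i]}+q_k^{[N-1]}+q_k^{[N]}. \tag{4.9}$$
By (3.2), adding $\tilde C$ to each term gives an $O(\varepsilon)$-chain from $\tilde C+\tilde B^{[i]}$ to $\tilde C+(\Theta^0)^{[N]}$.

In the first case of (4.8), we now remove $(\Theta^0)^{[N]}$. This is allowed, because the last row and column of $\tilde C$ vanish. In the second case, we follow the chain for $B'$ backwards. For $k$ large enough, every matrix $E$ that occurs satisfies $E=Q_kEQ_k$. ∎

### 4.7. Conclusion

On the circle, conclusion (i) of Theorem 2.1 holds with matrices of size $1$. Take for $D$ the projection onto the frequencies in $[-n,n]$, and remove the extreme frequencies one at a time. Riesz's theorem gives admissibility.

By Proposition 4.6 and induction on $d$, all four conditions hold on every $S^d$, and on $SO(3)$. Theorem 2.1(ii) gives the projections $\Pi_i$. Each space $(\Pi_i-\Pi_{i-1})L^2$ has an orthonormal basis of eigenfunctions, and we list these bases one after another.

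On $SO(3)$, every operator in the construction has the form $T\otimes I$. A finite multiplier of this form is left convolution by the trigonometric polynomial
$$k(g)=\sum_l(2l+1)\operatorname{tr}\big(T(l)\,\pi(g)^{-1}|_{H_l}\big).$$
This proves the following.

**Theorem 4.7.** *On $S^d$, $d\ge2$, and on $SO(3)$, there is a truncation that satisfies (1.1) and converges in $L^p$ and almost everywhere for all $f\in L^p$, $1<p<\infty$. On $SO(3)$ it consists of convolutions with idempotent trigonometric polynomials.*

## 5. Application to the hemisphere

Let $\sigma$ be the reflection in the hyperplane $x_{d+1}=0$. The Dirichlet and Neumann eigenfunctions of the hemisphere are the restrictions of the spherical harmonics that are odd and even under $\sigma$, respectively. On $H_{l,k}$, the operator $\pi(\sigma)$ equals $(-1)^{l-k}$.

On any sphere, let $\varpi_\alpha$ be the projection onto the degrees congruent to $\alpha$ modulo $2$. Fix $\alpha,\beta\in\{0,1\}$ and put $\eta=(-1)^{\alpha+\beta}$. We apply Theorem 2.1 on $S^d$ with
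$$\Pi=\varpi_\alpha\tilde\varpi_\beta=\tfrac12\varpi_\alpha(I+\eta\pi(\sigma)),\qquad Q_k=\varpi_\alpha\operatorname{diag}(\Pi q_k,q_k,\dots,q_k),$$
and with $\varpi_\alpha\Theta^s$ in place of $\Theta^s$. Conditions (L) and (S) are inherited from Sections 3 and 4.

### 5.1. Condition (C)

Multiplying an $\varepsilon$-chain by a parity projection gives another $\varepsilon$-chain. We run the proof of Proposition 4.6 with the chain $(\varpi_\beta A_j)$ and with $L\equiv\beta\pmod2$, and multiply the result by $\varpi_\alpha$.

The beams in (4.8) then have degrees congruent to $\beta$. By (4.9), the entries in the first row of every resulting matrix have their ranges in that of $\Pi$. So these self-adjoint matrices satisfy $E=Q_kEQ_k$ for large $k$. The first of them equals $\Pi^{[1]}$ in degrees $l\le n$. This proves (C).

### 5.2. Condition (O)

With $g_j$ as in Section 4.5, take
$$R=\big(\Pi,\ \sqrt2\,\Pi\pi(g_2),\ \dots,\ \sqrt2\,\Pi\pi(g_N)\big).$$
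Only the degrees $l\equiv\alpha$ matter. The $(1,1)$ entry of $R^*R-I$ is $\Pi-I$, which is annihilated by the first entry of $Q_k$. The other entries are linear combinations of the operators
$$\pi(g_i^{-1}g_j)\quad(i\ne j),\qquad\pi(g_i^{-1}\sigma g_j)\quad((i,j)\ne(1,1)).$$
Since $g_i^{-1}\sigma g_jo=-r_1(-\theta_i-\theta_j)o\ne\pm o$, Lemma 4.5 applies to all of them.

One new term remains, coming from the $(N,N)$ entry. With $h=g_N^{-1}\sigma g_N$, we must show that
$$\sup_{s,s'}|\langle\pi(h)v_l^s,v_l^{s'}\rangle|\to0\quad\text{as }l\to\infty .$$
As $\pi(h)$ is self-adjoint, we may assume $s\le s'<\infty$. Fix a large $A$.

If $ls\le A$, we approximate $v_l^s$ by a vector of $q_{k'}H_l$ as in the proof of Lemma 4.5, and apply that lemma.

If $ls\ge A$, we use $h\zeta_s\cdot\bar\zeta_{s'}=-\cos(2\theta_N+i(s-s'))$. By (4.1) and (4.4),
$$|P_l(h\zeta_s\cdot\bar\zeta_{s'})|\le P_l(\cosh s')\le\sqrt{P_l(\cosh2s')}.$$
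By Lemma 4.1, the inner product is therefore at most
$$P_l(\cosh2s)^{-1/2}\lesssim e^{-ls}(1+ls)^{\rho/2}.$$
This is uniformly small for large $A$, which proves (O).

### 5.3. Conclusion

For each sign $\eta$ there are two pairs $(\alpha,\beta)$. The two corresponding projections $\Pi$ are orthogonal, and their sum is $\frac12(I+\eta\pi(\sigma))$. We add the two sequences given by Theorem 2.1(ii), and identify functions on the hemisphere with their odd or even extensions. This gives the last case of the main theorem.

**Theorem 5.1.** *The Dirichlet and Neumann Laplacians on a hemisphere of $S^d$, $d\ge2$, each have a truncation that satisfies (1.1) and converges in $L^p$ and almost everywhere for all $f\in L^p$, $1<p<\infty$.*

## References

1. R. L. Acosta Babb, *The $L^p$ convergence of Fourier series on triangular domains*, arXiv:2202.07641.
2. R. L. Acosta Babb, J. C. Robinson, *$L^p$ continuity of eigenprojections for 2-d Dirichlet Laplacians under perturbations of the domain*, arXiv:2401.10066.
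3. G. Alexopoulos, *An application of homogenization theory to harmonic analysis: Harnack inequalities and Riesz transforms on Lie groups of polynomial growth*, Canad. J. Math. 44 (1992), 691–727.
4. P. Balodis, A. Córdoba, *The convergence of multidimensional Fourier–Bessel series*, J. Anal. Math. 77 (1999), 269–286.
5. J. A. Barceló, A. Córdoba, *Band-limited functions: $L^p$-convergence*, Trans. Amer. Math. Soc. 313 (1989), 655–669.
6. A. Bonami, J.-L. Clerc, *Sommes de Cesàro et multiplicateurs des développements en harmoniques sphériques*, Trans. Amer. Math. Soc. 183 (1973), 223–263.
7. M. Boulsane, P. Jaming, A. Souabni, *Mean convergence of prolate spheroidal series and their extensions*, arXiv preprint, 2018.
8. R. Chang, A. Rabinowitz, *Scaling asymptotics for Szegő kernels on Grauert tubes*, arXiv:2107.05105.
9. F. Dai, Y. Xu, *Approximation Theory and Harmonic Analysis on Spheres and Balls*, Springer, 2013.
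10. C. Fefferman, *The multiplier problem for the ball*, Ann. of Math. 94 (1971), 330–336.
11. C. L. Fefferman, K. W. Hajduk, J. C. Robinson, *Simultaneous approximation in Lebesgue and Sobolev norms via eigenspaces*, arXiv:1904.03337.
12. X. Han, *Orthonormal bases of spherical harmonics with maximal $L^p$ norm growth*, arXiv:2609.14023.
13. M. He, P. Wang, F. Zhang, Z. Zhu, *Uniformly bounded real spherical harmonic bases in dimensions three and higher*, arXiv:2611.41316.
14. T. Hytönen, J. van Neerven, M. Veraar, L. Weis, *Analysis in Banach Spaces II*, Springer, 2017.
15. C. E. Kenig, R. J. Stanton, P. A. Tomas, *Divergence of eigenfunction expansions*, J. Funct. Anal. 46 (1982), 28–44.
16. C. Meaney, *Divergent Jacobi polynomial series*, Proc. Amer. Math. Soc. 87 (1983), 459–462.
17. J. Newman, W. Rudin, *Mean convergence of orthogonal series*, Proc. Amer. Math. Soc. 3 (1952), 219–222.
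18. H. Pollard, *The mean convergence of orthogonal series II*, Trans. Amer. Math. Soc. 63 (1948), 355–367.
19. M. Riesz, *Sur les fonctions conjuguées*, Math. Z. 27 (1928), 218–244.
20. A. Seeger, C. D. Sogge, *On the boundedness of functions of (pseudo-)differential operators on compact manifolds*, Duke Math. J. 59 (1989), 709–736.
21. R. J. Stanton, P. A. Tomas, *Convergence of Fourier series on compact Lie groups*, Bull. Amer. Math. Soc. 82 (1976), 61–62.
22. E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton University Press, 1970.
23. S. Zelditch, *Pluri-potential theory on Grauert tubes of real analytic Riemannian manifolds, I*, arXiv:1107.0463.
24. A. Zygmund, *Trigonometric Series*, 2nd ed., Cambridge University Press, 1959.
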